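\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
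\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\barpi}{\bar{\varpi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\chx}[1]{\langle #1\rangle}

\title{On the Bernoulli--Hurwitz periods and division polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zhao's theorems on the $p$-adic Bernoulli--Hurwitz measure: the formula for its periods in terms of weight one Eisenstein series, the comparison with Katz's Eisenstein measure, and the interpolation and first limit formulas for the zeta function of an ordinary elliptic curve. We obtain the Eisenstein series as the coefficients of one elliptic function restricted to $\bmu_{p^n}$, so that they equal the periods by construction. The special values follow from a congruence between level one forms of the same weight. Neither weight one Hasse-type invariants nor the irreducibility of the Igusa tower is needed.
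\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over the Hilbert class field $F$ of an imaginary quadratic field $K$, with complex multiplication by the maximal order $\fo$. Take a prime $p\ge5$ that splits in $K$. An embedding $\bar\Q\to\C_p$ singles out primes $\fp\mid p$ of $K$ and $\fP\mid\fp$ of $F$. Suppose that $E$ has good reduction at $\fP$, let $\omega_E$ be the differential of a $\fP$-minimal Weierstrass equation, and let $L\subset\C$ be its lattice of periods. The Bernoulli--Hurwitz numbers of $E$ are $\BH_k=k!\sum_{0\ne\lambda\in L}\lambda^{-k}$ for $k\ge3$, together with $\BH_1=\BH_2=0$.

These numbers were interpolated $p$-adically by Katz \cite{Kat77a}, using modular forms, and by Lichtenbaum \cite{Lic80}, using elliptic functions; see also \cite{CW78,CS92}. We adopt the normalization of Zhao \cite{Zha25}. Choose coprime integers $c,N>1$ with $p\nmid cN$, and put
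\[
r_k=(c^2-c^k)(1-N^k).
\]
The Bernoulli--Hurwitz measure $\mu_\BH$ is the measure on $\Z_p$, with values in $W=W(\bar{\mathbf F}_p)$, whose moments are
\begin{equation}\label{eq:BH}
\int_{\Z_p}x^{k-1}\mu_\BH(x)=\Omega_p^{1-k}\,r_k\,\frac{\BH_k}{k}\qquad(k\ge1).
\end{equation}
Here $\Omega_p\in W^\times$ is the period of an isomorphism $\iota\colon\hat\G_m\to\hat E$ specified in \S\ref{subsec:notation}. The cyclotomic counterpart of $\mu_\BH$ is the Kubota--Leopoldt measure $\mu_\KL$, given by
\begin{equation}\label{eq:KL}
\int_{\Z_p}x^{k-1}\mu_\KL(x)=r_k\,\zeta(1-k)\mathbf 1_{k>1}\qquad(k\ge1).
\end{equation}
Both measures will be constructed below.

\subsection{Main results}

We reprove the three main theorems of \cite{Zha25}. The first one determines the periods of $\mu_\BH$, that is, its values on residue classes. Write $L=\Omega_\infty\fa$, where $\fa=\Z+\Z\varsigma$ is a fractional ideal prime to $\fp$ and $\im(\varsigma)>0$. Let $\fp^e=\varpi\fo$ be the least principal power of $\fp$, and identify $\fo_\fp$ with $\Z_p$.

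\begin{lthm}\label{thm:A}
For $a\in\Z_p$ and $n\ge0$ there is a weight one Eisenstein series $\Psi_{a,n}$ of level $\Gamma^1(p^n)$, defined over $\Z$, whose $q$-expansion has constant term $\mu_\KL(a+p^n\Z_p)$ and which has the following property. If $n'$ is the least multiple of $e$ with $n'\ge n$, and $s_{n'}\in\Z$ satisfies $s_{n'}\equiv-\varsigma\bmod\fp^{n'}$, then
\begin{equation}\label{eq:A}
\mu_\BH(a\barpi^{-n'/e}+p^n\Z_p)=\Omega_\infty^{-1}\barpi^{-n'/e}\,\Psi_{a,n}\Big(\frac{\varsigma+s_{n'}}{p^{n'-n}}\Big).
\end{equation}
This number belongs to $F(E[\bar\fp^n])$, and in particular to $F_\fP(E[\bar\fp^n])$.
\end{lthm}

For $k\ge1$, let $g_k=(k-1)!\,G_k$ be the Eisenstein series of level one and weight $k$ with expansion
\[
g_k(q)=\zeta(1-k)\mathbf 1_{k>1}+\sum_{m\ge1}q^m\sum_{d\mid m}\sgn(d)d^{k-1}.
\]
Divisors are always taken with both signs, so $g_k=0$ for odd $k$. The form $g_2$ is only $p$-adic, while for $k\ge3$ we have $G_k(\C/\sL,dz)=\sum_{0\ne\lambda\in\sL}\lambda^{-k}$. Katz's measure $2\mathbf H^{N,0}$ \cite[\S3.3]{Kat77a} takes values in the ring $\bV$ of generalized modular forms, and is characterized by its moments $(1-N^k)g_k^\gen$. Thus $\mu_\Eis(x)=2c^2\mathbf H^{N,0}(x)-2c\mathbf H^{N,0}(x/c)$ is characterized by
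\begin{equation}\label{eq:Eis}
\int_{\Z_p}x^{k-1}\mu_\Eis(x)=r_k\,g_k^\gen\qquad(k\ge1).
\end{equation}
We use nothing else about this measure.

\begin{lthm}\label{thm:B}
Let $\Phi_{a,n}(\tau)=\Psi_{a,n}(p^n\tau)$. For all $a\in\Z_p$ and $n\ge0$,
\[
\mu_\Eis(a+p^n\Z_p)=\Phi_{a,n}^\gen,\qquad
\mu_\BH(a+p^n\Z_p)=\Omega_p\cdot\mu_\Eis(a+p^n\Z_p)(E,\iota^{-1}).
\]
\end{lthm}

Complex multiplication plays no part in the last theorem. Take any ordinary elliptic curve $\cE/W$, an isomorphism $\varphi_\cE\colon\hat\cE\to\hat\G_m$, and a basis $\omega_\cE$ of the invariant differentials. Define $\Omega_{p,\cE}\in W^\times$ by $\varphi_\cE^*(dt/t)=\Omega_{p,\cE}\,\omega_\cE$, and set $\mu_{\BH,\cE}=\Omega_{p,\cE}\cdot\mu_\Eis(\cE,\varphi_\cE)$. Writing $x=\omega(x)\chx{x}$ for the Teichm\"uller decomposition of $x\in\Z_p^\times$, put
\begin{equation}\label{eq:zeta}
\zeta^\BH_{p,\cE}(s,\omega^i)=
\frac{\int_{\Z_p^\times}\omega^{i-1}(x)\chx{x}^{-s}\mu_{\BH,\cE}(x)}
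{(c^2-\omega^i(c)\chx{c}^{1-s})(1-\omega^i(N)\chx{N}^{1-s})}.
\end{equation}
The special values involve the level one $p$-adic modular forms
\[
G_k^*=G_k(q)-p^{k-1}G_k(q^p),\qquad \Delta^{(p)}=\Delta(q)^p/\Delta(q^p),
\]
of weights $k$ and $12(p-1)$. They also involve the constant $\gamma_p$ in the expansion
$\zeta_p(s)=(1-1/p)[(s-1)^{-1}+\gamma_p]+O(s-1)$ of the Kubota--Leopoldt zeta function.

\begin{lthm}\label{thm:C}
For every integer $k\ge0$,
\begin{equation}\label{eq:C1}
\zeta^\BH_{p,\cE}(-k,\omega^{k+1})=\Omega_{p,\cE}^{-k}\,k!\,G^*_{k+1}(\cE,\omega_\cE).
\end{equation}
Near $s=1$,
\begin{equation}\label{eq:C2}
\zeta^\BH_{p,\cE}(s,\omega^0)=\Omega_{p,\cE}\Big\{\Big(1-\frac1p\Big)\Big[\frac1{s-1}+\gamma_p+\log_p\Omega_{p,\cE}\Big]-\frac1{12p}\log_p\Delta^{(p)}(\cE,\omega_\cE)+O(s-1)\Big\}.
\end{equation}
\end{lthm}

Two changes of method account for the brevity of the proofs.

The first concerns the periods. In \cite{Zha25} they are computed on the CM curve, by a double sum of theta expansions over $\fp$-power and $\bar\fp$-power torsion. The resulting series is then shown to be modular, and is compared with Katz's measure through auxiliary forms of every weight. We start instead from one function $f$, defined on every elliptic curve, and \emph{define} $\Phi_{a,n}$ as the coefficient of $t^a$ in the restriction of $f$ to $\bmu_{p^n}$. Its transformation law, its $p$-integrality and its equality with a period are then immediate, and \eqref{eq:A} becomes a change of basis in $L$.

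The second concerns the special values. In \cite{Zha25} they come from Riemann sums of weight one forms, with separate computations for $k\ne1$, for $k=1$, for the residue and for the constant term. Forms of different weights have to be compared there. This calls for weight one Hasse-type invariants and the $q$-expansion principle for $\bV$, which rests on Igusa's irreducibility theorem. A direct argument with $q$-expansions in $\bV$, in the manner of Katz, would need that principle too. We use only the moments of the measure, and compare only forms of \emph{equal} weight and level one. For example, the limit formula, residue included, follows from the congruence
\[
\frac{g_{12(p-1)M}}{\zeta(1-12(p-1)M)}=(\Delta^{(p)})^M+O(M^2)\qquad(M\to0\text{ in }\Z_p).
\]

\begin{rem}
The theorems and the series $\Psi_{a,n}$ are due to Zhao; our only addition to the statements is the global field $F(E[\bar\fp^n])$. Several ideas in the proofs are also borrowed. Producing measures from functions on the formal group of a trivialized elliptic curve is the method of Katz \cite{Kat77b}. Logarithmic derivatives are used for this purpose in \cite{CW78,Lic80}, and on the CM curve our $f$ is the function $\frac1{12}\frac{d}{dz}\log\Lambda_{c,N}$ of \cite{Zha25}. Division polynomials are applied to ordinary formal groups in \cite{MT91}. Approximating $G_k^*$ by Eisenstein series of large weight is due to Serre \cite{Ser73}, and evaluating congruences of modular forms at a given curve goes back to \cite{Kat75}. The expansion of $\log\Delta^{(p)}$ appears in \cite[\S7.3]{Zha25}. For other $p$-adic limit formulas, see \cite[Chapter X]{Kat76} and \cite{BFK15}.
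\end{rem}

\subsection{Organization}
The forms $\Phi_{a,n}$ and the measure are constructed in \S\ref{sec:measure}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:periods}, \S\ref{sec:katz} and \S\ref{sec:values} respectively. The last section uses only \eqref{eq:Eis} and can be read on its own.

\subsection{Notation}\label{subsec:notation}
We view $\bar\Q$ inside both $\C$ and $\C_p$, and put $\zeta_n=\e^{2\pi i/p^n}$ and $q=\e^{2\pi i\tau}$. The coordinate on $\G_m$ and on $\bmu_{p^n}$ is $t$.

We have $E[p^n]=E[\fp^n]\oplus E[\bar\fp^n]$, and the first summand is $\hat E[p^n]$. Let $P_n\in E[\fp^n]$ be the first component of $\Omega_\infty/p^n\in\C/L$. Then $pP_{n+1}=P_n$, and $P_n$ generates $E[\fp^n]$ because $\fa$ is prime to $\fp$. The isomorphisms $\hat\G_m\to\hat E$ over $W$ form a $\Z_p^\times$-torsor \cite[Corollary 4.3.3]{Lub64}, so exactly one of them satisfies
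\begin{equation}\label{eq:iota}
\iota(\zeta_n)=P_n\qquad\text{for all }n.
\end{equation}
We define $\Omega_p$ by $(\iota^{-1})^*(dt/t)=\Omega_p\omega_E$. Since $\varpi^{-n}\Omega_\infty=\barpi^n\Omega_\infty/p^{en}=\barpi^nP_{en}$ in $\C/L$, this is the normalization of \cite[Remark 3.4]{Zha25}.

Let $R$ be a $p$-adically complete ring. The Amice transform $\sA_\mu(t)=\int t^x\mu(x)$ identifies $R$-valued measures on $\Z_p$ with $R[[t-1]]=\varprojlim R[t]/(t^{p^n}-1)$, and
\begin{equation}\label{eq:amice}
\sA_\mu(t)\equiv\sum_{a\bmod p^n}\mu(a+p^n\Z_p)\,t^a\pmod{t^{p^n}-1},\qquad
\int_{\Z_p}x^j\mu(x)=\Big(t\frac{d}{dt}\Big)^j\sA_\mu\Big|_{t=1};
\end{equation}
see \cite[Chapter 3]{Hid93}. If $R$ has no $p$-torsion, a measure is determined by its moments.

\subsection{Conventions on modular forms}
Following \cite[Chapter II]{Kat76}, a form $h$ of weight $k$ and level $\Gamma_1(p^n)$ is a function of triples $(\EE,\alpha,\omega_\EE)$, where $\alpha\colon\bmu_{p^n}\hookrightarrow\EE$ is an embedding of group schemes. It is compatible with isomorphisms and base change, homogeneous of degree $-k$ in $\omega_\EE$, and holomorphic at the cusps. Over $\C$ we record $\alpha$ by the point $\alpha(\zeta_n)$, and write
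\[
h(\tau)=h(\C/(\Z\tau+\Z),1/p^n,dz).
\]
The $q$-expansion of $h$ is that of $(2\pi i)^{-k}h(\tau)$. The function $h(\tau/p^n)$ is a form for $\Gamma^1(p^n)$, the transpose of $\Gamma_1(p^n)$. As in \cite{Zha25}, being defined over $\Z$ is tested on the coefficients of the $q$-expansion.

The ring $\bV$ consists of the functions of pairs $(\EE,\varphi\colon\hat\EE\xrightarrow{\sim}\hat\G_m)$ over $p$-adically complete $W$-algebras that are compatible with isomorphisms and base change and have $q$-expansion in $W[[q]]$. It is $p$-adically complete and has no $p$-torsion \cite[\S1]{Kat77a}. A form $h$ over $W$ gives the element
\[
h^\gen(\EE,\varphi)=h\big(\EE,\varphi^{-1}|_{\bmu_{p^n}},\varphi^*(dt/t)\big).
\]

\section{Construction of the forms and the measure}\label{sec:measure}

\subsection{An elliptic function}
Let $\EE$ be an elliptic curve over a $\Z_{(p)}$-algebra $R$, with a basis $\omega_\EE$ of its invariant differentials. It has a unique equation $Y^2=X^3+AX+B$ with $\omega_\EE=dX/2Y$. We need the following classical properties of the division polynomial $\psi_c\in\Z[A,B,X,Y]$; see \cite[Exercises 3.7 and 6.15]{Sil09} and \cite[Appendix I]{MT91}.
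\begin{itemize}
\item On each geometric fibre, its zeros are the nonzero $c$-torsion points.
\item Its Laurent series in the parameter $w=-X/Y$ begins with $\pm cw^{1-c^2}$.
\item On $(\C/\sL,dz)$ it equals $\pm\sigma(cz)/\sigma(z)^{c^2}$, where $\sigma$ is the Weierstrass sigma function of $\sL$.
\end{itemize}
Let $\partial$ be the derivation dual to $\omega_\EE$, and put
\[
u=\frac{\psi_c}{\psi_c\circ[N]},\qquad f=\frac{\partial u}{u}.
\]

\begin{lem}\label{lem:f}
The function $f$ is regular on the complement $U$ of the nonzero $cN$-torsion in $\EE$. It is compatible with base change, and homogeneous of degree $-1$ in $\omega_\EE$.
\end{lem}

\begin{proof}
The function $u$ is invertible outside $\EE[cN]$. Along the zero section, $w^{c^2-1}\psi_c$ and $(w\circ[N])/w$ are regular and take the unit values $\pm c$ and $N$. So $u$ is invertible there as well, and $f$ is regular on $U$. The construction commutes with base change. Rescaling $\omega_\EE$ multiplies $\psi_c$ by a constant, hence leaves $u$ unchanged, and it rescales $\partial$ by the inverse factor.
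\end{proof}

From now on $b$ runs through $\{1,c,N,cN\}$, and
\[
(\epsilon_1,\epsilon_c,\epsilon_N,\epsilon_{cN})=(c^2,-1,-c^2,1).
\]
Then $\sum_b\epsilon_bb^k=r_k$; note that $r_0=r_2=0$. On $\C/\sL$ we have $u=\prod_b\sigma(bz)^{-\epsilon_b}$. The Laurent expansion $\sigma'/\sigma=z^{-1}-\sum_{k\ge3}G_kz^{k-1}$ therefore gives
\begin{equation}\label{eq:f}
f(z)=-\sum_b\epsilon_b\,b\,\frac{\sigma'}{\sigma}(bz)=\sum_{k\ge3}r_kG_kz^{k-1}.
\end{equation}
It follows that, over any $R$,
\begin{equation}\label{eq:taylor}
(\partial^{k-1}f)(0)=(r_kg_k)(\EE,\omega_\EE)\qquad(k\ge1).
\end{equation}
Indeed, the left side is given by a universal element of $\Z_{(p)}[A,B,\Delta^{-1}]$, and this element is determined by its complex values. For $k=1,2$ both sides are zero.

\subsection{The forms $\Phi_{a,n}$}
Since $p\nmid cN$, every embedding $\alpha\colon\bmu_{p^n}\hookrightarrow\EE$ factors through $U$. So $f\circ\alpha$ is an element of $R[t]/(t^{p^n}-1)$, and we define $\Phi_{a,n}(\EE,\alpha,\omega_\EE)\in R$ by
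\begin{equation}\label{eq:Phi}
f\circ\alpha=\sum_{a\bmod p^n}\Phi_{a,n}(\EE,\alpha,\omega_\EE)\,t^a.
\end{equation}
By Lemma \ref{lem:f}, $\Phi_{a,n}$ is a form of weight one and level $\Gamma_1(p^n)$ over $\Z_{(p)}$, except that holomorphy at the cusps remains to be checked. This is part of Proposition \ref{prop:q} below.

\begin{prop}\label{prop:measure}
Suppose that $R$ is $p$-adically complete. Let $\varphi\colon\hat\EE\to\hat\G_m$ be an isomorphism, and write $\varphi^*(dt/t)=\Omega\,\omega_\EE$. There is an $R$-valued measure $\mu$ on $\Z_p$ such that, for all $a$, $n$ and all $k\ge1$,
\[
\mu(a+p^n\Z_p)=\Phi_{a,n}(\EE,\varphi^{-1}|_{\bmu_{p^n}},\omega_\EE),\qquad
\int_{\Z_p}x^{k-1}\mu(x)=\Omega^{1-k}(r_kg_k)(\EE,\omega_\EE).
\]
\end{prop}

\begin{proof}
As $f$ is regular along the zero section, $f\circ\varphi^{-1}$ belongs to $R[[t-1]]$. Let $\mu$ be the measure with this Amice transform. Comparing \eqref{eq:amice} with \eqref{eq:Phi} gives the periods. The operator $t\,d/dt$ corresponds under $\varphi$ to $\Omega^{-1}\partial$, so \eqref{eq:amice} and \eqref{eq:taylor} give the moments.
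\end{proof}

For the triple $(E,\iota^{-1},\omega_E)$ these moments are \eqref{eq:BH}. Hence
\begin{equation}\label{eq:period}
\mu_\BH(a+p^n\Z_p)=\Phi_{a,n}(E,\iota|_{\bmu_{p^n}},\omega_E).
\end{equation}

\section{Computation of the periods}\label{sec:periods}

\subsection{The $q$-expansions}
We begin with the rational function that will supply the constant terms. Put
\[
v(t)=\frac{1+t}{2(1-t)},\qquad \sA(t)=\sum_b\epsilon_b\,b\,v(t^b).
\]

\begin{lem}\label{lem:KL}
The function $\sA$ is the Amice transform of $\mu_\KL$, and all periods of $\mu_\KL$ lie in $\Z$.
\end{lem}

\begin{proof}
Each $b\,v(t^b)-(1-t)^{-1}$ lies in the local ring $\Z[t]_{(p,t-1)}\subset\Z_p[[t-1]]$. Since $r_0=0$, so does $\sA$. From $v(\e^z)=-z^{-1}+\sum_{k\ge2}\zeta(1-k)z^{k-1}/(k-1)!$ we see that the corresponding measure has the moments \eqref{eq:KL}. In particular $\sA(1)=0$.

For $\xi^{p^n}=1$, the sum $\sum_{0<d<p^n}(\frac12-\frac d{p^n})\xi^d$ is $0$ if $\xi=1$. Otherwise it equals $v(\xi)$, as one checks by multiplying by $1-\xi$. Therefore
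\[
\sA(\xi)=\sum_b\epsilon_b\,b\sum_{0<d<p^n}\Big(\frac12-\frac d{p^n}\Big)\xi^{bd}\qquad(\xi^{p^n}=1).
\]
By \eqref{eq:amice}, $\mu_\KL(p^n\Z_p)=0$, and for $a\not\equiv0\bmod p^n$,
\[
\mu_\KL(a+p^n\Z_p)=\frac{r_1}2-\frac1{p^n}\sum_b\epsilon_b\,b\,d_b,
\]
where $0<d_b<p^n$ and $bd_b\equiv a\bmod p^n$. This is an integer, because $r_1$ is even and the last sum is congruent to $ar_0=0$ modulo $p^n$.
\end{proof}

\begin{prop}\label{prop:q}
The form $\Phi_{a,n}$ is an Eisenstein series defined over $\Z$, with $q$-expansion
\begin{equation}\label{eq:q}
\mu_\KL(a+p^n\Z_p)+\sum_{m\ge1}q^m\sum_b\epsilon_b\,b\sum_{\substack{d\mid m\\ bd\equiv a\bmod p^n}}\sgn(d).
\end{equation}
\end{prop}

\begin{proof}
Take $\sL=\Z\tau+\Z$. Let $\eta$ be the quasi-period of $\sigma'/\sigma$ attached to $1\in\sL$, and put $Z(z,\tau)=(\sigma'/\sigma)(z)-\eta z$. As $r_2=0$, equation \eqref{eq:f} reads
\[
f(z)=-\sum_b\epsilon_b\,b\,Z(bz,\tau).
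\]
By \eqref{eq:Phi} and $f(0)=0$, we have $\Phi_{a,n}(\tau)=p^{-n}\sum_{0<j<p^n}\zeta_n^{-aj}f(j/p^n)$. So $\Phi_{a,n}$ is a linear combination of the functions $Z(j/p^n,\tau)$ with $p^n\nmid j$. These are Hecke's holomorphic Eisenstein series of weight one \cite[\S4.8]{DS05}.

For real $z\notin\Z$ and $t=\e^{2\pi iz}$, the logarithmic derivative of the product formula for $\sigma$ \cite[Chapter 18]{Lan87} is
\[
-\frac{Z(z,\tau)}{2\pi i}=v(t)+\sum_{m\ge1}q^m\sum_{d\mid m}\sgn(d)\,t^d.
\]
Hence, for $z\in p^{-n}\Z$,
\[
\frac{f(z)}{2\pi i}=\sA(t)+\sum_{m\ge1}q^m\sum_b\epsilon_b\,b\sum_{d\mid m}\sgn(d)\,t^{bd},
\]
both sides being zero when $t=1$. Now read off the coefficient of $t^a$ on $\bmu_{p^n}$ and apply Lemma \ref{lem:KL}.
\end{proof}

\subsection{The value at the CM point}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\Psi_{a,n}(\tau)=\Phi_{a,n}(\tau/p^n)$. By Proposition \ref{prop:q}, this is a weight one Eisenstein series of level $\Gamma^1(p^n)$, defined over $\Z$, with the required constant term. By \eqref{eq:q} it is the series of \cite[Theorem 3.8]{Zha25}.

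Let $\beta=\barpi^{n'/e}$, a generator of $\bar\fp^{n'}$, and let $\tau_0=(\varsigma+s_{n'})/p^{n'}$. We have $\varsigma+s_{n'}\in\fp^{n'}\fa$, so $\Z\tau_0+\Z\subseteq\beta^{-1}\fa$. Both lattices contain $\fa$ with index $p^{n'}$, and so they coincide. Scaling by $\beta\Omega_\infty$ gives
\[
(\beta\Omega_\infty)^{-1}\Phi_{a,n}(\tau_0)=\Phi_{a,n}(\C/L,\beta\Omega_\infty/p^n,dz).
\]
The left side is the right side of \eqref{eq:A}. Since $\beta$ kills $E[\bar\fp^n]$, equation \eqref{eq:iota} gives $\beta\Omega_\infty/p^n=\beta P_n=\iota(\zeta_n^\beta)$, where in the exponent $\beta$ is viewed in $\Z_p^\times$. So the triple on the right is $(E,t\mapsto\iota(t^\beta),\omega_E)$. It is defined over $\bar\Q$, and we may evaluate $\Phi_{a,n}$ on it in $\C_p$. By \eqref{eq:period},
\[
f(\iota(t^\beta))=\sum_{j\bmod p^n}\mu_\BH(j+p^n\Z_p)\,t^{j\beta}\qquad\text{on }\bmu_{p^n}.
\]
The coefficient of $t^a$ is $\mu_\BH(a\beta^{-1}+p^n\Z_p)$, which proves \eqref{eq:A}.

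Finally, the Weil pairing $e_{p^n}$ puts $E[\fp^n]$ and $E[\bar\fp^n]$ in perfect duality. Choose $Q\in E[\bar\fp^n]$ with $e_{p^n}(P_n,Q)=\zeta_n$. Then $\iota|_{\bmu_{p^n}}$ is the inverse of $e_{p^n}(\,\cdot\,,Q)\colon E[\fp^n]\to\bmu_{p^n}$, so it is defined over $F(Q)$. By \eqref{eq:period}, every period of level $p^n$ lies in $F(Q)\subseteq F(E[\bar\fp^n])$.
\end{proof}

\section{Interlude: The Eisenstein measure}\label{sec:katz}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:q}, $\Phi_{a,n}^\gen$ belongs to $\bV$. Apply Proposition \ref{prop:measure} to an arbitrary pair $(\EE,\varphi)$, with $\omega_\EE=\varphi^*(dt/t)$ and hence $\Omega=1$. Evaluation at $(\EE,\varphi)$ is a $W$-algebra homomorphism on $\bV$, so it commutes with integration. It follows that $a+p^n\Z_p\mapsto\Phi_{a,n}^\gen$ is a $\bV$-valued measure with the moments \eqref{eq:Eis}. It is therefore $\mu_\Eis$. Since $\Phi_{a,n}$ has weight one, \eqref{eq:period} gives
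\[
\Phi_{a,n}^\gen(E,\iota^{-1})=\Phi_{a,n}(E,\iota|_{\bmu_{p^n}},\Omega_p\omega_E)=\Omega_p^{-1}\mu_\BH(a+p^n\Z_p).\qedhere
\]
\end{proof}

\section{Special values via congruences in equal weight}\label{sec:values}

\subsection{Setup}
Replacing $\omega_\cE$ by $\Omega_{p,\cE}\,\omega_\cE$ divides both sides of \eqref{eq:C1} and of \eqref{eq:C2} by $\Omega_{p,\cE}$. For \eqref{eq:C2} this holds because $\Delta^{(p)}$ has weight $12(p-1)$, so that
\[
-\frac1{12p}\log_p\Delta^{(p)}(\cE,\Omega_{p,\cE}\,\omega_\cE)=\Big(1-\frac1p\Big)\log_p\Omega_{p,\cE}-\frac1{12p}\log_p\Delta^{(p)}(\cE,\omega_\cE).
\]
We may thus assume $\Omega_{p,\cE}=1$. Abbreviate
\[
h(\cE)=h(\cE,\omega_\cE),\qquad g_k^*=(k-1)!\,G_k^*,\qquad \cZ_k(s)=\zeta^\BH_{p,\cE}(s,\omega^k),\qquad D=\Delta^{(p)}(\cE).
\]
The value at $\cE$ of a form $h(q^p)$ is $h(\cE',\omega_{\cE'})$, where $\cE'$ is the quotient by the canonical subgroup and $\omega_{\cE'}$ is the pullback of $\omega_\cE$ under the \'etale dual isogeny \cite[Chapter 3]{Kat73}. So $D$ is a quotient of unit discriminants, and $D\in W^\times$.

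We use two standard facts.
\begin{enumerate}
\item[(a)] \cite[Theorem 5.11]{Was97} The Kubota--Leopoldt function $\zeta_p(s,\omega^k)$ is analytic on $\Z_p$, except that $\zeta_p(s)=\zeta_p(s,\omega^0)$ has a simple pole at $s=1$ with residue $1-1/p$. For $\kappa\ge1$ with $\kappa\equiv k\bmod p-1$, we have $\zeta_p(1-\kappa,\omega^k)=(1-p^{\kappa-1})\zeta(1-\kappa)$.
\item[(b)] \cite[\S1.9 and Chapter 2]{Kat73} If $h$ is a $p$-adic modular form of level one and integral weight, with coefficients in $W[1/p]$, and $h(q)\in p^\nu W[[q]]$, then $h(\cE)\in p^\nu W$.
\end{enumerate}
Fact (b) is the elementary case of the $q$-expansion principle. After scaling, $h$ is integral. Modulo $p^\nu$, its product with a large power of the Eisenstein series $E_{p-1}$ is then a classical form with zero $q$-expansion, hence is zero. It remains to note that $E_{p-1}(\cE)$ is a unit, as $\cE$ is ordinary.

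\subsection{The congruences}
Fix $k\ge0$ and put
\[
\kappa=k+12(p-1)M,
\]
where $M$ runs through the positive integers and tends to $0$ in $\Z_p$. We write $O(M^j)$ for a quantity of absolute value at most $C|M|_p^j$, with $C$ independent of $M$. For a $q$-series the bound is required of all coefficients at once. Since $\kappa-1\ge M\ge2\,\mathrm{ord}_p(M)$, we have $p^{\kappa-1}=O(M^2)$.

\begin{lem}\label{lem:approx}
The function $\cZ_k$ is meromorphic, with at most a simple pole at $s=1-k$, and
\[
\cZ_k(1-\kappa)=g_\kappa(\cE)+O(M).
\]
\end{lem}

\begin{proof}
The series $\chx{x}^{-s}=\sum_j(-s\log_px)^j/j!$ converges uniformly, so the numerator and denominator of \eqref{eq:zeta} are analytic on $\Z_p$. At $s=1-k$ the denominator equals $r_k$. It vanishes only for $k=0$ or $2$, and then to first order, because $\log_pN$ and $\log_pc$ are nonzero. This gives the first assertion. It also shows that the value $r_\kappa$ of the denominator at $1-\kappa$ satisfies $1/r_\kappa=O(M^{-1})$. By \eqref{eq:Eis}, the numerator at $1-\kappa$ is
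\[
r_\kappa g_\kappa(\cE)-\int_{p\Z_p}x^{\kappa-1}\mu_{\BH,\cE}(x)=r_\kappa g_\kappa(\cE)+O(M^2).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:congruence}
As $q$-series,
\[
g_\kappa=
\begin{cases}
g_k^*\cdot(\Delta^{(p)})^M+O(M)&\text{if }k\ge1,\\
\zeta_p(1-\kappa)\cdot(\Delta^{(p)})^M+O(M)&\text{if }k=0.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $S_k=\sum_{m\ge1}q^m\sum_{d\mid m,\,p\nmid d}\sgn(d)d^{k-1}\in\Z_p[[q]]$. We have $d^{\kappa-1}=d^{k-1}+O(M)$ if $p\nmid d$, and $d^{\kappa-1}=O(M^2)$ if $p\mid d$. By (a), $\zeta_p(1-\kappa,\omega^k)$ is $O(M^{-1})$, and so it differs from $\zeta(1-\kappa)$ by $O(M)$. Thus
\begin{equation}\label{eq:gk}
g_\kappa=\zeta_p(1-\kappa,\omega^k)+S_k+O(M).
\end{equation}
On the other hand, the product formula for $\Delta$ gives
\[
\log\Delta^{(p)}=24\sum_{j\ge1}\big[p\log(1-q^j)-\log(1-q^{pj})\big]=-24p\sum_{\substack{j,d\ge1\\ p\nmid d}}\frac{q^{jd}}d=-12pS_0.
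\]
Multiplying by $M$ and exponentiating, we get
\begin{equation}\label{eq:Delta}
(\Delta^{(p)})^M=1-12pMS_0+O(M^2).
\end{equation}

If $k\ge1$, then $g_k^*=\zeta_p(1-k,\omega^k)+S_k$, and $\zeta_p(s,\omega^k)$ is analytic at $1-k$. So \eqref{eq:gk} says $g_\kappa=g_k^*+O(M)$, and the claim follows from \eqref{eq:Delta}. If $k=0$, then by (a)
\begin{equation}\label{eq:pole}
\zeta_p(1-\kappa)=-\frac{1-1/p}{\kappa}+O(1)=-\frac1{12pM}+O(1).
\end{equation}
Hence $\zeta_p(1-\kappa)(\Delta^{(p)})^M=\zeta_p(1-\kappa)+S_0+O(M)$, which agrees with \eqref{eq:gk}.
\end{proof}

\subsection{Interpolation and the first limit formula}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The forms compared in Proposition \ref{prop:congruence} all have level one and weight $\kappa$. By (b), the congruences persist after evaluation at $\cE$. With Lemma \ref{lem:approx}, this gives
\begin{align}
\cZ_k(1-\kappa)&=g_k^*(\cE)\,D^M+O(M)&&(k\ge1),\label{eq:val1}\\
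\cZ_0(1-\kappa)&=\zeta_p(1-\kappa)\,D^M+O(M)&&(k=0).\label{eq:val0}
\end{align}
The quotient $\cZ_0/\zeta_p$ is analytic at $s=1$, by Lemma \ref{lem:approx} and (a). So \eqref{eq:val0} shows that $D^M$ has a limit $\rho\in W^\times$ as $M\to0$. Replacing $M$ by $2M$ gives $\rho^2=\rho$, whence $\rho=1$. In particular $D^{p^j}\to1$, which forces $D\equiv1\bmod p$. Therefore
\[
D^M=1+M\log_pD+O(M^2).
\]
Substituting this in \eqref{eq:val1} and \eqref{eq:val0}, and using \eqref{eq:pole}, we find that as $M\to0$,
\[
\cZ_k(1-\kappa)\to g_k^*(\cE)\quad(k\ge1),\qquad
(\cZ_0-\zeta_p)(1-\kappa)\to-\frac1{12p}\log_pD\quad(k=0).
\]
A meromorphic function that has a finite limit along a sequence approaching a point is regular at that point, and the limit is its value. Hence $\cZ_k(1-k)=g_k^*(\cE)$ for all $k\ge1$, which is \eqref{eq:C1}. Likewise
\[
\cZ_0(s)=\zeta_p(s)-\frac1{12p}\log_pD+O(s-1),
\]
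and this is \eqref{eq:C2} by the definition of $\gamma_p$.
\end{proof}

\begin{rem}
Take $(\cE,\omega_\cE)=(E,\omega_E)$, and suppose that $\fp=\varpi\fo$. The quotient map by the canonical subgroup is $[\varpi]$, with dual $[\barpi]$, so $(\cE',\omega_{\cE'})\simeq(E,\barpi\omega_E)$. Consequently
\[
G_k^*(E,\omega_E)=(1-\varpi^k/p)\,G_k(E,\omega_E),\qquad
\Delta^{(p)}(E,\omega_E)=\barpi^{12}\Delta(E,\omega_E)^{p-1}.
\]
The discriminant term of \eqref{eq:C2} then becomes $-\frac1{12}(1-1/p)\log_p\Delta(E,\omega_E)-\frac1p\log_p\barpi$. These two terms are printed with the opposite signs in \cite[Remark 1.3]{Zha25}; the general formula \eqref{eq:C2} is unaffected.
\end{rem}

\end{document}
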